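# Orbits of Exceptional Groups on Pairs of Charges and Extremal Black Holes in Supergravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the real nilpotent orbits of $E_{7(7)}\times SL(2,\mathbb R)$ and $E_{7(-25)}\times SL(2,\mathbb R)$ in the representation $(56,2)$. This representation describes the charges of two black holes in $N=8$ supergravity and in the exceptional $N=2$ theory. There are 54 and 78 non-zero orbits, respectively, and we give the dimension and the reductive little algebra of each. All orbits of a single charge vector occur among the lowest ones. The same lists classify the nilpotent Noether charges of the time-like reduction to three dimensions. In particular, $Spin^*(16)$ has exactly 54 non-zero nilpotent orbits in the $128$. Five orbits of the $N=2$ theory have no representative in its Tits–Satake subalgebra.

## 1 Introduction

The charges of a four dimensional black hole form the $56$ of $E_{7(7)}$ in $N=8$ supergravity, and the $56$ of $E_{7(-25)}$ in the exceptional $N=2$ Maxwell–Einstein theory. Ferrara and Günaydin [1] classified such charge vectors by their orbits and little groups, and the $N=2$ list was completed in [2, 3].

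This classification has been extended in two directions. The charges of two centres form the $(56,2)$ of $E_7\times SL(2,\mathbb R)$. The little groups of generic pairs were found in [4], and the invariants of pairs with small constituents were studied in [5]. Stationary solutions, on the other hand, are described by a three dimensional sigma model [6] on
$$\frac{E_{8(8)}}{Spin^*(16)/\mathbb Z_2}\qquad\text{or}\qquad\frac{E_{8(-24)}}{(E_{7(-25)}\times SL(2,\mathbb R))/\mathbb Z_2}.\tag{1-1}$$
Extremal solutions without ergoregion lead to nilpotent orbits of the denominator in the tangent space. For $N=8$ the lowest real orbits were determined in [7, 8]. Higher orbits, which govern multi-centre solutions, were studied through their complexifications in [9], where the largest was identified as being of type $E_6$. Lists of real orbits have been computed for the models based on $G_{2(2)}$ [10], $SO(4,n)$ [11], $F_{4(4)}$ [12] and $SO(4,4)$ [13]. To our knowledge no complete list exists for either space in (1-1), or for the nilpotent pairs of charges.

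In this paper we solve both problems. A vector is called nilpotent if all invariant polynomials without constant term vanish on it. Our result is the following.

*The group $E_{7(7)}\times SL(2,\mathbb R)$ has exactly 54 non-zero nilpotent orbits in $(56,2)$, and $Spin^*(16)$ has exactly 54 in the $128$. They are listed in Table I. The group $E_{7(-25)}\times SL(2,\mathbb R)$ has exactly 78 non-zero nilpotent orbits in $(56,2)$. They are listed in Table II.*

Every pair $(Q,0)$ is nilpotent, whatever the quartic invariant of $Q$. The tables therefore contain the whole four dimensional classification of [1] for these two theories.

Section 2 reduces the problem to one in the compact group $E_8$. The passage to a compact group, and the bijection between the two problems, are due to Sekiguchi [14]. Finding real orbits from the centralizers of $sl(2)$ subalgebras is also the idea behind the Galois cohomology method of [15]. What is new here is the enumeration, which is carried out in Section 3 and tabulated in Section 4.

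## 2 Involutions of $E_8$ and Nilpotent Orbits

We write $\mathbf i=\mathrm{diag}(i,-i)$, $\mathbf j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mathbf k=\mathbf{ij}$ for the unit quaternions in $SU(2)$. Groups and algebras written without a signature are compact. We shall often use that the centralizer of an element in a simply connected compact group is connected, so that two commuting elements lie in a common torus.

Let $U$ be the compact group $E_8$, with Lie algebra $\mathfrak u$. It has two classes of involutions:

| type | centralizer | trace on $248$ | Cartan involution of |
|---|---|---|---|
| A | $(E_7\times SU(2))/\mathbb Z_2$ | $24$ | $E_{8(-24)}$ |
| B | $D=Spin(16)/\mathbb Z_2$ | $-8$ | $E_{8(8)}$ |

The elements of order at most two in a maximal torus form the root lattice modulo 2. Those of type A are the ones on which the quadratic form $q(\lambda)=\lambda^2/2$ equals 1, and the Weyl group acts as the full orthogonal group of $q$. By Witt's theorem, two distinct commuting involutions $\sigma,\theta$ are therefore determined up to conjugacy by the types of $(\sigma,\theta,\sigma\theta)$. We need the cases ABB and AAA. Let $V=\{1,\sigma,\theta,\sigma\theta\}$, and let $Z$ be its centralizer.

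Consider $\theta$ as an element of the centralizer of $\sigma$. If it lay in $E_7$, then $\theta$ and $\sigma\theta$ would have different types. Hence $\theta=(x,\mathbf j)$ with $x^2=-1$ in $E_7$. There are two classes of such $x$. Their centralizers are $SU(8)/\mathbb Z_2$ and $E_6\cdot U(1)$, and they give ABB and AAA respectively.

Let $\mathfrak g$ be the real form with Cartan involution $\theta$. Its decompositions under $\sigma$ and under $\sigma\theta$ are
$$\begin{aligned}\text{ABB}:\quad&\mathfrak e_{8(8)}=[\mathfrak e_{7(7)}+sl(2,\mathbb R)]\oplus(56,2)=so^*(16)\oplus128,\\ \text{AAA}:\quad&\mathfrak e_{8(-24)}=[\mathfrak e_{7(-25)}+sl(2,\mathbb R)]\oplus(56,2)\quad\text{for both involutions}.\end{aligned}\tag{2-1}$$
Write $\mathfrak g=\mathfrak h\oplus\mathfrak q$ for the decomposition under $\sigma$. Let $H$ be the centralizer of $\sigma$ in $\mathrm{Aut}\,\mathfrak g$. Its maximal compact subgroup is $Z$.

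An element $(y,u)$ lies in $Z$ when the commutators $[y,x]$ and $[u,\mathbf j]$ equal the same sign $\epsilon$. Both signs occur, and the kernel of $\epsilon$ is connected. Thus $Z$ and $H$ have two components. The identity component $H^0$ is the group in our main statement.

An element $e\in\mathfrak q$ is nilpotent exactly when $\mathrm{ad}\,e$ is. Its orbit then has half the complex dimension of its orbit $\mathcal O$ under $E_8(\mathbb C)$ [16]. The following is a form of the result of [14].

*The non-zero nilpotent orbits of $H$ (of $H^0$) in $\mathfrak q$ correspond bijectively to the classes under $Z$ (under $Z^0$) of non-trivial homomorphisms $\phi:SU(2)\to U$ with*
$$\sigma\phi(u)\sigma=\phi(\mathbf iu\mathbf i^{-1}),\qquad\theta\phi(u)\theta=\phi(\mathbf ju\mathbf j^{-1}).\tag{2-2}$$

We recall the proof. By the graded Jacobson–Morozov theorem, $e$ belongs to an $sl(2,\mathbb R)$ triple $(e,h,f)$ with $h\in\mathfrak h$ and $f\in\mathfrak q$. The triple is unique up to the unipotent radical of the little group of $e$. The standard Cartan involution of this subalgebra extends to $\mathfrak g$ [17].

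Any two Cartan involutions satisfy $\theta_2\theta_1=e^{2Y}$ and $\theta_2=e^Y\theta_1e^{-Y}$, where $Y$ is the real diagonalizable logarithm. If both are extensions, $Y$ centralizes the triple. If both commute with $\sigma$, then $Y\in\mathfrak h$. Take $\theta_1$ to be an extension and $\theta_2=\sigma\theta_1\sigma$. The midpoint $e^{Y/2}\theta_1e^{-Y/2}$ is then an extension that commutes with $\sigma$, and $H^0$ conjugates it to $\theta$.

So every orbit contains a triple on which $\theta$ acts in the standard way. If two such triples are conjugate by an element of $H$, we can multiply that element by an $e^Y$ that fixes the triple, so that the product commutes with $\theta$ and lies in $Z$. Complexifying the triple and restricting to $SU(2)$ gives (2-2), and this step is reversible. This proves the statement.

A rotation by $\pi/2$ about $\mathbf j$ turns the solutions of (2-2) into those with $\sigma\theta$ in place of $\sigma$. The nilpotent orbits for the two decompositions in (2-1) are therefore in bijection.

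Since $(\sigma,\theta)$ is unique up to conjugacy, we may fix $\phi$ and let the involutions vary. The class of $\phi$ in $U$ is equivalent to the complex orbit $\mathcal O$. Let $C$ be the centralizer of $\phi$ in $U$, and put $z=\phi(-1)$. Then (2-2) and the relations of $V$ become
$$\sigma=\phi(\mathbf i)c_1,\quad\theta=\phi(\mathbf j)c_2,\quad\sigma\theta=\phi(\mathbf k)c_3,\qquad c_i\in C,\quad c_3=c_1c_2,\quad c_i^2=z.\tag{2-3}$$
We call $c\in C$ *admissible* if $c^2=z$, and we let $t(c)$ be the type of the involution $\phi(\mathbf i)c$. The pair $(c_1,c_2)$ will be called a *datum*. As $\mathbf i,\mathbf j,\mathbf k$ are conjugate in $SU(2)$, we conclude:

*The orbits of $H$ in $\mathcal O\cap\mathfrak q$ correspond bijectively to the $C$-classes of data for which $t(c_1),t(c_2),t(c_3)$ are A, B, B in the $N=8$ theory and A, A, A in the $N=2$ theory.*

The little algebra of $e$ is the semidirect sum of a nilpotent ideal and the centralizer $\mathfrak r$ of the triple in $\mathfrak h$. The algebra $\mathfrak r$ is the real form of the centralizer of $c_1$ in $\mathrm{Lie}\,C$ whose Cartan involution is $c_2$. Replacing $c_1$ by $c_3$ gives the reductive little algebra $\mathfrak r^*$ for the second decomposition in (2-1).

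An orbit of $H$ *splits* into two orbits of $H^0$ exactly when $\epsilon$ is trivial on the centralizer of the datum in $C$. In particular, it splits if this centralizer is connected. To evaluate $\epsilon$ we use the following test, which is an instance of the known distinction between toral and non-toral subgroups of $E_8$ [18].

*An involution $g\in Z$ has $\epsilon(g)=-1$ if and only if the number $n$ of elements of type A in $gV$ is even.*

Suppose first that $\epsilon(g)=1$. Then $g$ and $V$ lie in one torus. A quadratic form on $\mathbb F_2^3$ takes the value 1 an even number of times, and $V$ contains an odd number of elements of type A. So $n$ is odd.

Suppose next that $\epsilon(g)=-1$. Averaging traces over $gV$ shows that $g$ has trace $8(n-1)$ on $\mathrm{Lie}\,Z$. This algebra is $su(8)+u(1)$ or $\mathfrak e_6+2u(1)$. The element $g$ acts as $-1$ on its centre and as an outer involution on its simple part. The trace is therefore $8$, $24$ or $-8$, and $n$ is $2$, $4$ or $0$. This proves the test.

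For an involution $g\in C$ commuting with the datum, $n$ is the number of letters A among the type of $g$ and $t(gc_1),t(gc_2),t(gc_3)$. The case we shall use most is
$$g\text{ is of type A and }t(gc_i)=t(c_i)\text{ for all }i\quad\Longrightarrow\quad\text{no splitting}.\tag{2-4}$$
In particular, there is no splitting when $z$ is of type A.

It remains to say which $\mathcal O$ can occur. Since $\sigma$ is of type A, equation (2-2) places $\phi(su(1,1))$ in the real form $\mathfrak e_{8(-24)}$ defined by $\sigma$. By Djoković's classification [19], exactly 23 non-zero complex orbits meet this real form. We list them by Bala–Carter label, with the type of $\mathrm{Lie}\,C$ in brackets [20].

- $C$ connected: $A_1\,[E_7]$, $2A_1\,[B_6]$, $3A_1\,[F_4A_1]$, $A_2{+}2A_1\,[B_3A_1]$, $A_3\,[B_5]$, $2A_2{+}A_1\,[G_2A_1]$, $A_3{+}A_1\,[B_3A_1]$, $D_4\,[F_4]$, $A_4{+}A_2\,[A_1A_1]$, $A_5\,[G_2A_1]$, $D_5\,[B_3]$, $A_6\,[A_1A_1]$, $E_6\,[G_2]$.
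- Two components: $A_2\,[E_6]$, $A_2{+}A_1\,[A_5]$, $2A_2\,[G_2G_2]$, $A_3{+}A_2\,[B_2T_1]$, $A_4\,[A_4]$, $A_4{+}A_1\,[A_2T_1]$, $D_5(a_1)\,[A_3]$, $E_6(a_3)\,[G_2]$, $E_6(a_1)\,[A_2]$.
- Component group $S_3$: $D_4(a_1)\,[D_4]$.

From the same tables we take the orbit dimensions and the centralizers in $F_4$. The labels in $E_8$ of orbits of subgroups are taken from [21]. Whenever we exhibit a subgroup of $C$ with the right Lie algebra and the right number of components, it is all of $C$.

## 3 Enumeration of the Data

Two rules determine most types. The first follows from $248=120+128$. A diagonal matrix in $SO(16)$ with $k$ entries $-1$, where $0<k<16$, lifts to involutions of $D$ exactly when $4$ divides $k$. These have
$$\text{type A for }k=4,12,\qquad\text{type B for }k=8.\tag{3-1}$$

The second rule concerns $F_4\times G_2$. The group $F_4$ has two classes of involutions, $a$ and $b$, with centralizers $USp(6)\cdot SU(2)$ and $Spin(9)$. Their traces on $(52,26)$ are $(-4,2)$ and $(20,-6)$. The group $G_2$ has one class $s$, with traces $(-2,-1)$ on $(14,7)$. From $248=(52,1)+(1,14)+(26,7)$ we obtain
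$$(a,1),\ (1,s),\ (b,s):\ \text{type A},\qquad(b,1),\ (a,s):\ \text{type B}.\tag{3-2}$$

Below, $V_n$ is the $n$ dimensional representation of $SU(2)$. An element of $C$ is called inner if it lies in the identity component $C^0$, and outer otherwise. When $C$ has a direct factor $SU(2)$ with centre $\{1,z\}$, the components of a datum in this factor are conjugate to $(\mathbf i,\mathbf j)$, and we omit them.

**(a) The orbits $2A_1$, $A_3$, $A_2+2A_1$, $A_3+A_2$, $D_5(a_1)$.** These lie in $D$, with partitions
$$[3,1^{13}],\quad[5,1^{11}],\quad[3^3,1^7],\quad[5,3^2,1^5],\quad[7,3,1^6].$$
In each case $z$ is the central involution of $D$, so $C$, $\sigma$ and $\theta$ all lie in $D$.

Write $\mathbb R^{16}=\bigoplus V_n\otimes W_n$. Some summand has odd dimension. On it no element squares to $-1$ and no two elements anticommute. Hence $\sigma$ and $\theta$ are represented by commuting involutions in $SO(16)$, unique up to signs. The four lifts of such a pair to $D$ are conjugate by $c_1,c_2,c_3$. A class of data is thus an action of $V$ on each $W_n$, up to isomorphism and a common twist by a character.

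Let $\chi_0$ be the trivial character. Let $\chi_1,\chi_2,\chi_3$ be the non-trivial characters that are trivial on $\sigma,\theta,\sigma\theta$ respectively, and put $\rho=\sum\chi_i$. Then $V_3=\rho-\chi_0$, $V_5=\rho+\chi_0$ and $V_7=2\rho-\chi_0$. By (3-1) we can choose the twist so that
$$\mathbb R^{16}=2\rho+P,\qquad P=8\chi_0\ \ (\text{AAA}),\qquad P=4\chi_0+4\chi_1\ \ (\text{ABB}).\tag{3-3}$$
The only remaining freedom is the twist by $\chi_1$ in the case ABB. Equation (3-3) now reads
$$\begin{aligned}2A_1:&\quad W_1=P+\rho+W_3,\\ A_3:&\quad W_1=P+\rho-W_5,\\ A_2+2A_1:&\quad W_1=P-\rho+W_3,\\ A_3+A_2:&\quad W_1+W_5=P-\rho+W_3,\\ D_5(a_1):&\quad W_1=P-\rho+W_3+W_7.\end{aligned}\tag{3-4}$$

In the first two lines $W_3$ or $W_5$ is an arbitrary character $\chi$. This gives four classes for AAA and two, $\chi=\chi_0,\chi_2$, for ABB.

In the last three lines the modules on the right must cancel the negative part of $P-\rho$. For AAA this takes three dimensions, so the only solution is $W_3=\chi_1+\chi_2+\chi_3$ in the third line. For ABB the solutions are:

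- $A_2+2A_1$: $W_3=\chi_2+\chi_3+\chi$ with $\chi=\chi_0$ or $\chi_2$;
- $A_3+A_2$: $W_3=\chi_2+\chi_3$ and $W_5=\chi_0$;
- $D_5(a_1)$: $W_3=\chi_2$ and $W_7=\chi_3$.

To decide splitting, let $g\in O(16)$ commute with $V$. Let $(-1)^{\delta_i}$ be its determinant on the $\chi_i$ eigenspace. Then $g$ lies in $SO(16)$ and lifts to an element of $Z$ exactly when $\delta=(0,0,0,0)$ or $\delta=\mathbf 1=(1,1,1,1)$. The lifts with $\delta=0$ form a connected group. Those with $\delta=\mathbf 1$ have $\epsilon=-1$: the matrix with one entry $-1$ in each eigenspace has $n$ even by (3-1).

A reflection in the $\chi_i$ part of $W_n$ has $\delta=e_i$ for $n=1,7$ and $\delta=\mathbf 1+e_i$ for $n=3,5$, where $e_i$ is the standard basis of $\mathbb F_2^4$. The orbit splits exactly when $\mathbf 1$ is not a sum of the vectors that occur. So it does not split if $W_1$ shares a character with $W_3$ or $W_5$. Three cases remain:

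- $A_3$ with $W_5=\chi_i$ not contained in $P$;
- $A_2+2A_1$ for AAA;
- $D_5(a_1)$.

The functionals $\delta_i$, $\delta_1+\delta_2+\delta_3$ and $\delta_2$, respectively, vanish on all vectors that occur but not on $\mathbf 1$. These three cases split.

**(b) The orbits $3A_1$, $D_4$, $A_1$.** Suppose $\phi$ lies in $G_2$. For admissible $(x,y)\in F_4\times G_2$ the element $\phi(\mathbf i)y$ is of class $s$. Hence by (3-2)
$$t(x,y)=\text{A}\iff x=1\text{ or }x\text{ is of class }b.\tag{3-5}$$
The short root and principal homomorphisms give $3A_1$ with $C=F_4\times SU(2)$, and $D_4$ with $C=F_4$.

The elements of order at most two in a maximal torus of $F_4$ form $\mathbb F_2^4$. Those of class $b$, together with the identity, form a plane $\{1,b,b',b''\}$. The Weyl group acts through its quotient by $\pm1$, of order 576, which is the full stabilizer of this plane. The classes of data are therefore
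$$\text{AAA}:\ (1,1),\ (1,b),\ (b,1),\ (b,b),\ (b,b');\qquad\text{ABB}:\ (1,a),\ (b,a).\tag{3-6}$$
For $3A_1$ the element $z$ is of type A, so nothing splits. For $D_4$ the centralizer of $c_1$ is $F_4$ or $Spin(9)$, which is simply connected. The centralizer of each datum is then connected, and every orbit splits.

The long root homomorphism gives $A_1$, with $C=E_7$ and $z$ of type A. As in Section 2, $t(c_1)=\text{A}$ means that $c_1$ has centralizer $E_6\cdot U(1)$. The element $c_2$ inverts this $U(1)$ and induces one of the two classes of outer involutions of $E_6$. All elements of $c_2U(1)$ are conjugate under $U(1)$, so there are at most two classes of data. Both occur in $F_4\times SU(2)\subset E_7$. By (3-5), $(\mathbf i,\mathbf j)$ is AAA and $(\mathbf i,a\mathbf j)$ is ABB.

**(c) The orbits $2A_2+A_1$, $A_5$, $E_6(a_3)$, $E_6$, $2A_2$.** Suppose $\phi$ lies in $F_4$, with centralizer $L$ there. If $\phi(\mathbf i)x$ is of class $b$ for an admissible $x\in L$, then the orbit meets $\mathfrak f_{4(-20)}$. This happens only for the orbits $\tilde A_1$ and $\tilde A_2$ of $F_4$ [19]. For all other orbits, (3-2) gives
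$$t(x,y)=\text{A}\iff y=1,\qquad(x,y)\in L\times G_2\text{ admissible}.\tag{3-7}$$

The first four orbits come from $\tilde A_2+A_1$, $C_3$, $F_4(a_2)$ and $F_4$. They have $C=L\times G_2$ with $L=SU(2),\ SU(2),\ \mathbb Z_2,\ 1$. The $G_2$ components of a datum are $(1,1)$ for AAA and $(1,s)$ for ABB. The $L$ components give $1,1,4,1$ classes.

In the first three cases the centre of $L$ is generated by an element of class $a$, so (2-4) excludes splitting. In the fourth the centralizer of the datum is $G_2$ or $SO(4)$, and both orbits split.

The orbit $2A_2$ comes from $\tilde A_2$, with $L=G_2$. An element of $C$ that normalizes the factor $G_2$ of $F_4\times G_2$ lies in $L\times G_2$. Hence the outer elements exchange the two factors of $C^0=G_2\times G_2$. We have
$$248=V_1\otimes[(14,1)+(1,14)]+V_3\otimes[(1,1)+(7,7)]+V_5\otimes[(7,1)+(1,7)].$$
Taking traces gives $t=\text{A}$ for $(s,1)$ and $(1,s)$, and $t=\text{B}$ for $(1,1)$ and $(s,s)$. An outer involution gives the trace $-1\mp7$, so it has $t=\text{B}$.

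We may thus take $c_1=(s,1)$, which forces $c_2$ to be inner. The required types then force $c_2=(s',1)$ for AAA and $c_2=(s',s)$ for ABB, where $s'\ne s$ is an involution commuting with $s$. Such pairs $s,s'$ form one class in $G_2$. There is an involution $s_0\in G_2$ with $\langle s_0,s,s'\rangle\cong\mathbb Z_2^3$. The element $g=(s_0,1)$ satisfies (2-4), so neither orbit splits.

**(d) The orbits $A_3+A_1$, $D_5$.** These have partitions $[5,2^2,1^7]$ and $[9,1^7]$ in $D$, with $C=Spin(7)\times SU(2)$ and $C=Spin(7)$. In both cases $\phi(\mathbf i)c$ has four eigenvalues $-1$ on the first nine coordinates.

The involutions of $Spin(7)$ are $-1$ and a single class $s$, which has four eigenvalues $-1$ on $\mathbb R^7$. By (3-1), $t=\text{A}$ exactly for the central elements. The data are $(\pm1,\pm1)$ for AAA and $(\pm1,s)$ for ABB.

For $A_3+A_1$ the element $z$ is of type A, so nothing splits. For $D_5$ all the centralizers are connected, so every orbit splits.

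**(e) The orbits $A_2$, $D_4(a_1)$.** For $A_2$ take $\phi$ principal in $SU(3)\subset G_2$. Then $C=E_6\rtimes\langle w\rangle$, where $w\in G_2$ is an involution with fixed group $F_4$ in $E_6$. The involutions of $C$ form four classes $b,a,w,wa$, and $wb$ is conjugate to $w$. By (3-5), $t=\text{A}$ for $1,b,w$ and $t=\text{B}$ for $a,wa$.

Inner data lie in the root lattice of $E_6$ modulo 2. There $t=\text{A}$ on the zeros of the quadratic form, and the Weyl group is the full orthogonal group. Witt's theorem gives the list (3-6) again.

In any other datum exactly two of the $c_i$ are outer. Suppose one of these has $t=\text{A}$, and conjugate it to $w$. The inner element is then conjugate in $F_4$ to $1$, $b$ or $a$. This gives
$$\text{AAA}:\ (1,w),\ (b,w),\ (w,1),\ (w,w),\ (w,b),\ (w,wb);\qquad\text{ABB}:\ (w,a),\ (w,wa).\tag{3-8}$$

Otherwise $c_2=wa$, and $c_1$ lies in its fixed group $USp(8)/\mathbb Z_2$. The three classes of involutions of this group have traces $-5,3,3$ on the $27$. Only the first is of class $b$. This gives
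$$\text{ABB}:\ (1,wa),\ (b,wa).\tag{3-9}$$
All these data lie in $F_4\times\langle w\rangle$. Hence $g=w$ satisfies (2-4), and nothing splits.

For $D_4(a_1)$ take $\phi=[5,3,1]$ in $Spin(9)\subset F_4$. This is the orbit $F_4(a_3)$, with $L=S_4$, and $C^0=Spin(8)$. The intersection $L\cap C^0$ is the centralizer of $G_2$ in $Spin(8)$, which is the centre $\{1,\zeta,\zeta',\zeta''\}$. Hence $C=Spin(8)\rtimes S_3$, with $S_3$ acting by triality.

Let $\zeta$ be the centre of $D$, and let $w\in S_4$ be a transposition commuting with $\zeta$. Its fixed group is $Spin(7)$. The inner involutions of $C$ are the central ones and one further class $s$. An outer involution is conjugate to $w$ times an element of order at most two in $Spin(7)$, hence to $w$ or $ws$. By (3-7), $t=\text{A}$ for $1,\zeta,w$ and $t=\text{B}$ for $s,ws$.

The inner elements with $t=\text{A}$ are central. So the inner data are given by (3-6) with $b,b',a$ replaced by $\zeta,\zeta',s$. The argument for (3-8) applies with $Spin(7)$ in place of $F_4$. In the remaining case $c_2=ws$, and $c_1$ is central and fixed by $w$. Thus (3-8) and (3-9) hold with the same replacements.

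Up to a sign, $w$ acts on $\mathbb R^{16}$ as a reflection in $\mathbb R^8$ times $-1$ on $V_3$ or on $V_5$. Since $k$ must be divisible by 4, we have $k=4$, and $w$ is of type A. So (2-4) applies to every datum except $(\zeta,\zeta')$. That datum has the connected centralizer $Spin(8)$, and its orbit splits.

**(f) The orbit $A_2+A_1$.** Multiply the homomorphism for $A_2$ by a long root homomorphism $\psi:SU(2)\to F_4$. Then $C=SU(6)\rtimes\langle w\rangle$, and $z=-1\in SU(6)$ is of type A. The value $t(c)$ is the one found in (e) for $\psi(\mathbf i)c$.

An admissible inner $c$ has eigenvalue $i$ with multiplicity $p=1,3$ or $5$, and its other eigenvalues are $-i$. The trace of $\psi(\mathbf i)c$ on $27=(2,\bar6)+(1,15)$ is $-5,3,-5$ in these cases. So $t=\text{A}$ for $p=1,5$, and these two classes are exchanged by $w$. For outer $c$ the trace of $\psi(\mathbf i)c$ on the $78$ is $-1+7$ or $-1-5$. This differs from the trace $26$ of $w$, so $t=\text{B}$.

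Take $c_1$ diagonal with $p=1$. Only outer elements invert it, so there is no AAA datum. Let $J\in USp(6)$ be the symplectic form. Then $\kappa'=Jw$ acts as complex conjugation and squares to $z$. The possible $c_2$ are $y\kappa'$, where $y$ lies in the centralizer $U(5)$ of $c_1$ and $y\bar y=1$. Every symmetric unitary matrix has the form $y=xx^T$ with $x$ unitary, and then $c_2=x\kappa'x^{-1}$. There is one ABB class, and it does not split.

**(g) The orbits $A_4$, $A_4+A_1$, $A_4+A_2$, $A_6$.** Let $\kappa\in U$ be a Chevalley involution. It is of type B, and it acts by complex conjugation on both factors of $(SU(5)\times SU(5))/\mathbb Z_5$. An involution of this subgroup with traces $\tau',\tau$ in the two defining representations has the trace
$$\tau'^2+\tau^2-2+\tau(\tau'^2-5)+\tau'(\tau^2-5)\tag{3-10}$$
on the $248$. An involution in the coset of $\kappa$ has trace $-4-4$, so it is of type B.

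For $A_4$ take $\phi$ principal in the first $SO(5)$, so that $\tau'=1$. Then $C=SU(5)\rtimes\langle\kappa\rangle$. Let $d_k$ be the diagonal matrix whose last $k$ entries are $-1$. By (3-10), $t=\text{A}$ for $1,d_4$ and $t=\text{B}$ for $d_2$. The outer involutions form one class, with $t=\text{B}$ and fixed group $SO(5)$. Counting multiplicities of joint eigenvalues gives
$$\text{AAA}:\ (1,1),\ (1,d_4),\ (d_4,1),\ (d_4,d_4);\qquad\text{ABB}:\ (1,d_2),\ (d_4,d_2),\ (1,\kappa),\ (d_4,\kappa).$$
The element $g=\kappa$ has $n=0$ for the inner data and $n=2$ for the others. Nothing splits.

For $A_4+A_1$ multiply by $\psi=V_2+3V_1$ in the second $SU(5)$. Then
$$C^0=\{(\lambda1_2,u):\lambda^2\det u=1\},$$
and $z=(-1,1)$ is of type A. The other component contains $\kappa'=\psi(\mathbf j)\kappa$, which acts on $C^0$ by complex conjugation and squares to $z$.

The only admissible elements with $t=\text{A}$ are $(\pm i,-1)$. They are central in $C^0$, so $c_2=y\kappa'$ with $y\bar y=1$, and there is no AAA datum. As in (f), $y=xx^T$. We can arrange $x\in C^0$ by changing the sign of its $3\times3$ block if necessary. There is one ABB class, and it does not split.

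For $A_4+A_2$ use $\psi=V_3+2V_1$ instead. For $A_6$ take $\phi=V_7+2V_1$ in $SU(9)/\mathbb Z_3$. By $248=80+84+\overline{84}$, an involution of $SU(9)$ with $k$ eigenvalues $-1$ is of type A for $k=2,6$ and of type B for $k=4,8$.

In both cases $C$ is connected of type $A_1A_1$, and it contains the block matrices $(\lambda1,u)$ of determinant one with $u\in U(2)$. The involutions of its maximal torus are
$$\zeta=(1,-1_2),\qquad r=(-1,\mathrm{diag}(1,-1)),\qquad\zeta r.$$
The last two are conjugate. Among the four connected groups of type $A_1A_1$, only $SO(4)$ has a Weyl group that acts non-trivially on these elements. Hence $C=SO(4)$, with centre $\{1,\zeta\}$.

Counting eigenvalues gives $t(\zeta)=\text{A}$ and $t(1)=t(r)=\text{B}$. It also shows that $r$ itself is of type B. The only datum is $(\zeta,r)$, which is ABB. An involution $g\in SO(4)$ that commutes with $r$ and differs from $\zeta,r,\zeta r$ has $n=0$. So the orbit does not split.

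**(h) The orbit $E_6(a_1)$.** The involution $\kappa$ fixes $USp(8)/\mathbb Z_2\subset E_6$ and $SO(3)\subset SU(3)$ in $(E_6\times SU(3))/\mathbb Z_3$. Take $\phi$ principal in $USp(8)$. Then $C=SU(3)\rtimes\langle\kappa\rangle$.

The traces of $\phi(\mathbf i)$ on $27$, $78$ and $usp(8)$ are $3$, $-2$ and $-4$. For an admissible $c\in SU(3)$ of trace $\tau$, the element $\phi(\mathbf i)c$ therefore has trace $\tau^2+6\tau-3$. So $t(1)=\text{A}$ and $t(d_2)=\text{B}$. The outer involutions form one class, and $\phi(\mathbf i)\kappa$ has trace $-6-2$, so $t(\kappa)=\text{B}$.

The data are $(1,1)$ for AAA, and $(1,d_2)$, $(1,\kappa)$ for ABB. The element $g=\kappa$ has $n=0,0,2$, so nothing splits.

This exhausts the 23 complex orbits.

## 4 The Orbits of $N=8$ Supergravity and of the Exceptional $N=2$ Theory

The algebras $\mathfrak r$ and $\mathfrak r^*$ are now read off from the data, as explained in Section 2. In case (a), a module $W_n=\sum m_i\chi_i$ contributes $so(m_0,m_1)+so(m_2,m_3)$ to $\mathfrak r$ and $so(m_0,m_3)+so(m_1,m_2)$ to $\mathfrak r^*$. In the other cases the real form is identified by its maximal compact subalgebra, which is the centralizer of the datum.

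In the tables, $\mathbb R$ stands for $so(1,1)$. A label $\chi_i$ is the free character in case (a), and a dash marks a unique solution of (3-4). The last column is the number of orbits of the connected group. A dagger means that each datum in the row gives two of them.

| $\mathcal O$ | dim | datum | $\mathfrak r$ | $\mathfrak r^*$ | no. |
|---|---|---|---|---|---|
| $A_1$ | 29 | $(\mathbf i,a\mathbf j)$ | $\mathfrak e_{6(6)}+\mathbb R$ | $su^*(8)$ | 1 |
| $2A_1$ | 46 | $\chi_0$ | $so(6,5)+\mathbb R$ | $so(6,1)+so(5,1)$ | 1 |
| | | $\chi_2$ | $so(5,5)+so(2,1)$ | $so(5,2)+so(5,1)$ | 1 |
| $3A_1$ | 56 | $(1,a)$ | $\mathfrak f_{4(4)}+\mathbb R$ | $usp(6)+su(2)+\mathbb R$ | 1 |
| | | $(b,a)$ | $so(5,4)+\mathbb R$ | $usp(4,2)+su(2)+\mathbb R$ | 1 |
| $A_2$ | 57 | $(1,a)$ | $\mathfrak e_{6(2)}$ | $su(6)+su(2)$ | 1 |
| | | $(1,wa)$ | $\mathfrak e_{6(6)}$ | $usp(8)$ | 1 |
| | | $(b,a)$ | $so(6,4)+u(1)$ | $su(4,2)+su(2)$ | 1 |
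| | | $(b,wa)$ | $so(5,5)+\mathbb R$ | $usp(4,4)$ | 1 |
| | | $(w,a)$ | $\mathfrak f_{4(4)}$ | $usp(6,2)$ | 1 |
| | | $(w,wa)$ | $\mathfrak f_{4(4)}$ | $su^*(6)+su(2)$ | 1 |
| $A_2+A_1$ | 68 | case (f) | $gl(5,\mathbb R)$ | $so(5,1)$ | 1 |
| $A_2+2A_1$ | 73 | $\chi_0$ | $so(4,3)+\mathbb R$ | $so(4)+so(3)+\mathbb R$ | 1 |
| | | $\chi_2$ | $so(3,3)+so(2,1)$ | $so(3,1)+so(3)+u(1)$ | 1 |
| $A_3$ | 74 | $\chi_0$ | $so(5,4)+\mathbb R$ | $so(5,1)+so(4,1)$ | 1 |
| | | $\chi_2$ | $so(5,5)$ | $so(5,1)+so(5)$ | 2† |
| $2A_2$ | 78 | case (c) | $\mathfrak g_{2(2)}+so(2,2)$ | $so(4)+so(2,2)$ | 1 |
| $2A_2+A_1$ | 81 | $(1,s)$ | $\mathfrak g_{2(2)}+\mathbb R$ | $so(4)+\mathbb R$ | 1 |
| $A_3+A_1$ | 82 | $(\pm1,s)$ | $so(4,3)+\mathbb R$ | $so(4)+so(3)+\mathbb R$ | 2 |
| $D_4(a_1)$ | 83 | $(1,s),(\zeta,s)$ | $so(4,4)$ | $so(4)+so(4)$ | 2 |
| | | $(1,ws),(\zeta,ws)$ | $so(5,3)$ | $so(5)+so(3)$ | 2 |
| | | $(w,s)$ | $so(4,3)$ | $so(4,1)+so(3)$ | 1 |
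| | | $(w,ws)$ | $so(4,3)$ | $so(4)+so(3,1)$ | 1 |
| $D_4$ | 84 | $(1,a)$ | $\mathfrak f_{4(4)}$ | $usp(6)+su(2)$ | 2† |
| | | $(b,a)$ | $so(5,4)$ | $usp(4,2)+su(2)$ | 2† |
| $A_3+A_2$ | 89 | – | $so(3,2)+\mathbb R$ | $so(3)+u(1)$ | 1 |
| $A_4$ | 90 | $(1,d_2)$ | $su(3,2)$ | $u(3)+su(2)$ | 1 |
| | | $(d_4,d_2)$ | $u(2,2)$ | $u(2,1)+su(2)$ | 1 |
| | | $(1,\kappa)$ | $sl(5,\mathbb R)$ | $so(5)$ | 1 |
| | | $(d_4,\kappa)$ | $gl(4,\mathbb R)$ | $so(4,1)$ | 1 |
| $A_4+A_1$ | 94 | case (g) | $gl(3,\mathbb R)$ | $so(3)$ | 1 |
| $D_5(a_1)$ | 95 | – | $so(3,3)$ | $so(3)+so(3)$ | 2† |
| $A_4+A_2$ | 97 | $(\zeta,r)$ | $so(2,2)$ | $u(1)+u(1)$ | 1 |
| $A_5$ | 98 | $(1,s)$ | $\mathfrak g_{2(2)}+\mathbb R$ | $so(4)+\mathbb R$ | 1 |
| $E_6(a_3)$ | 99 | $(\pm1,\pm s)$ | $\mathfrak g_{2(2)}$ | $so(4)$ | 4 |
| $D_5$ | 100 | $(\pm1,s)$ | $so(4,3)$ | $so(4)+so(3)$ | 4† |
| $A_6$ | 105 | $(\zeta,r)$ | $so(2,2)$ | $u(1)+u(1)$ | 1 |
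| $E_6(a_1)$ | 107 | $(1,d_2)$ | $su(2,1)$ | $u(2)$ | 1 |
| | | $(1,\kappa)$ | $sl(3,\mathbb R)$ | $so(3)$ | 1 |
| $E_6$ | 108 | $(1,s)$ | $\mathfrak g_{2(2)}$ | $so(4)$ | 2† |

**Table I.** The 54 non-zero nilpotent orbits of the $N=8$ theory. The algebra $\mathfrak r$ refers to $E_{7(7)}\times SL(2,\mathbb R)$ on $(56,2)$, and $\mathfrak r^*$ to $Spin^*(16)$ on the $128$. The full little algebras have dimensions $136-\dim$ and $120-\dim$. The two-component groups have 47 orbits, of which 7 split.

Consider a single charge $Q$. If $I_4(Q)=0$, its orbit in [1] has dimension 28, 45 or 55, and the pair $(Q,0)$ has an orbit of dimension 29, 46 or 56. If $I_4(Q)\ne0$, the pair has an orbit of dimension 57. Comparing little groups identifies the five orbits of [1] with the first row of each of $A_1$, $2A_1$, $3A_1$ and the first two rows of $A_2$. The other 49 orbits consist of linearly independent charges.

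As a check, the elements $c_1$ that occur in Table I fall into 36 classes. These classes label complex nilpotent orbits in $(56,2)$. By the Kostant–Sekiguchi correspondence there are as many such orbits as there are nilpotent orbits in $\mathfrak e_{8(-24)}$, and [19] indeed lists 36.

We turn to the exceptional $N=2$ theory. Here the two decompositions in (2-1) are conjugate, so one list describes both the pairs of charges and the Noether charges.

| $\mathcal O$ | dim | datum | $\mathfrak r$ | no. |
|---|---|---|---|---|
| $A_1$ | 29 | $(\mathbf i,\mathbf j)$ | $\mathfrak e_{6(-26)}+\mathbb R$ | 1 |
| $2A_1$ | 46 | $\chi_0$ | $so(10,1)+\mathbb R$ | 1 |
| | | $\chi_1$ | $so(9,2)+\mathbb R$ | 1 |
| | | $\chi_2,\chi_3$ | $so(9,1)+so(2,1)$ | 2 |
| $3A_1$ | 56 | $(1,1)$ | $\mathfrak f_4+\mathbb R$ | 1 |
| | | $(1,b)$ | $\mathfrak f_{4(-20)}+\mathbb R$ | 1 |
| | | $(b,1),(b,b)$ | $so(9)+\mathbb R$ | 2 |
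| | | $(b,b')$ | $so(8,1)+\mathbb R$ | 1 |
| $A_2$ | 57 | $(1,1)$ | $\mathfrak e_6$ | 1 |
| | | $(1,b)$ | $\mathfrak e_{6(-14)}$ | 1 |
| | | $(1,w)$ | $\mathfrak e_{6(-26)}$ | 1 |
| | | $(b,1),(b,b)$ | $so(10)+u(1)$ | 2 |
| | | $(b,b')$ | $so(8,2)+u(1)$ | 1 |
| | | $(b,w)$ | $so(9,1)+\mathbb R$ | 1 |
| | | $(w,1),(w,w)$ | $\mathfrak f_4$ | 2 |
| | | $(w,b),(w,wb)$ | $\mathfrak f_{4(-20)}$ | 2 |
| $A_2+2A_1$ | 73 | – | $so(7)+\mathbb R$ | 2† |
| $A_3$ | 74 | $\chi_0$ | $so(8,1)+\mathbb R$ | 1 |
| | | $\chi_1$ | $so(9)+\mathbb R$ | 2† |
| | | $\chi_2,\chi_3$ | $so(9,1)$ | 4† |
| $2A_2$ | 78 | case (c) | $\mathfrak g_2+so(2,2)$ | 1 |
| $2A_2+A_1$ | 81 | $(1,1)$ | $\mathfrak g_2+\mathbb R$ | 1 |
| $A_3+A_1$ | 82 | $(\pm1,\pm1)$ | $so(7)+\mathbb R$ | 4 |
| $D_4(a_1)$ | 83 | $(1,1),(1,\zeta),(\zeta,1),(\zeta,\zeta)$ | $so(8)$ | 4 |
| | | $(\zeta,\zeta')$ | $so(8)$ | 2† |
| | | $(1,w),(\zeta,w)$ | $so(7,1)$ | 2 |
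| | | $(w,1),(w,w),(w,\zeta),(w,w\zeta)$ | $so(7)$ | 4 |
| $D_4$ | 84 | $(1,1)$ | $\mathfrak f_4$ | 2† |
| | | $(1,b)$ | $\mathfrak f_{4(-20)}$ | 2† |
| | | $(b,1),(b,b)$ | $so(9)$ | 4† |
| | | $(b,b')$ | $so(8,1)$ | 2† |
| $A_4$ | 90 | $(1,1)$ | $su(5)$ | 1 |
| | | $(1,d_4)$ | $su(4,1)$ | 1 |
| | | $(d_4,1),(d_4,d_4)$ | $u(4)$ | 2 |
| $A_5$ | 98 | $(1,1)$ | $\mathfrak g_2+\mathbb R$ | 1 |
| $E_6(a_3)$ | 99 | $(\pm1,\pm1)$ | $\mathfrak g_2$ | 4 |
| $D_5$ | 100 | $(\pm1,\pm1)$ | $so(7)$ | 8† |
| $E_6(a_1)$ | 107 | $(1,1)$ | $su(3)$ | 1 |
| $E_6$ | 108 | $(1,1)$ | $\mathfrak g_2$ | 2† |

**Table II.** The 78 non-zero nilpotent orbits of $E_{7(-25)}\times SL(2,\mathbb R)$ in $(56,2)$. The full little algebra has dimension $136-\dim$. The two-component group has 63 orbits, of which 15 split.

The orbits of a single charge are the row $A_1$, the first two rows of $2A_1$ and of $3A_1$, and the first three rows of $A_2$. This agrees with [2, 3]. In particular there is one doubly critical orbit, rather than the two listed in [1].

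It was proposed in [11] that the pattern of nilpotent orbits of an $N=2$ theory depends only on its Tits–Satake subalgebra. For the exceptional theory this subalgebra is $\mathfrak f_{4(4)}$, which commutes with a compact $G_2$. Any nilpotent element of $\mathfrak f_{4(4)}$ therefore has $\mathfrak g_2\subset\mathrm{Lie}\,C$. For $A_4$ and $E_6(a_1)$ the algebra $\mathrm{Lie}\,C$ is $su(5)$ or $su(3)$, and neither contains $\mathfrak g_2$. *Hence the four orbits of dimension 90 and the orbit of dimension 107 have no representative in the Tits–Satake subalgebra.* The orbits of the exceptional theory cannot all be obtained from the $F_{4(4)}$ model.

## 5 Conclusions

We have determined all real nilpotent orbits of pairs of charges, and of three dimensional Noether charges, in $N=8$ supergravity and in the exceptional $N=2$ theory. The 5 and 8 orbits of a single charge vector are part of lists of 54 and 78 orbits. Each orbit of the two-component group is labelled by a complex nilpotent orbit of $E_8$ together with a homomorphism of the quaternion group into its compact centralizer. A parity count decides whether it splits under the connected group.

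The classification concerns nilpotent vectors and continuous groups. We have not treated degenerate pairs with non-vanishing invariants, the closure relations among the orbits, or the discrete duality groups. Nor have we decided which of the higher orbits of Noether charges are realized by regular multi-centre solutions. Tables I and II give the complete list of nilpotent orbits that such an analysis has to consider.
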